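\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\Tame}{\mathit{Tame}}
\newcommand{\hK}{\hat{K}}
\newcommand{\sem}[1]{[\![#1]\!]}
\renewcommand{\phi}{\varphi}

\title{Which Fixpoint Operators Can Be Joined with Only Knowing?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Only knowing needs a Kripke structure that contains every epistemic state its language can describe. Such a structure is known for common knowledge. But common knowledge is one of many recursively defined epistemic operators, and some of the others make only knowing paradoxical. We locate the boundary within the modal $\mu$-calculus. Call a structure canonical if it realizes every finite, possibly circular, description of what the agents only know. We prove that a subformula-closed fragment can be joined with only knowing in a canonical structure if and only if all its formulas are \emph{tame}. Tameness is a preservation property that does not mention only knowing, and checking it is \textsc{ExpTime}-complete. Consequently there is a largest such fragment, and one countable structure serves for all of it. All canonical structures yield the same logic, which is decidable. The largest fragment contains the continuous $\mu$-calculus, and also operators that have no ordinal modal depth. Finally, we extend the classification to fully introspective agents.
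\end{abstract}

\section{Introduction}

An agent that is driven by a knowledge base knows the consequences of that knowledge base and nothing else, and other agents can make use of this. Suppose a warehouse robot reads the entire knowledge base of a colleague and finds nothing about a blocked aisle. It may conclude that the colleague does not know about the obstacle and has to be warned. No list of things the colleague does know would justify this conclusion. What justifies it is a statement of \textbf{only knowing} \cite{Lev90}. To coordinate their actions, the robots also need recursively defined notions. The best known is \textbf{common knowledge} of $\phi$ in a group $G$, the greatest solution $x$ of ``everyone in $G$ knows $\phi\wedge x$''. In a Kripke structure with accessibility relations $R_A$, the two operators are interpreted as follows:
\begin{itemize}
\item $C_G\phi$ holds at $w$ if $\phi$ holds at the end of every non-empty path from $w$ in $\bigcup_{A\in G}R_A$;
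\item $O_A\phi$ holds at $w$ if the $R_A$-successors of $w$ are exactly the worlds where $\phi$ holds.
\end{itemize}
The second clause has the intended meaning only in a structure with enough worlds. Cramer, Pollaci and Bogaerts \cite{CPB23} built a structure in which $O_A\phi$ is satisfiable for every formula $\phi$ of a language with both operators. They approximate worlds along the ordinals by so-called biworlds, and use the fact that each formula of their language has modal depth below $\omega^2$.

One may wonder whether common knowledge is a lucky case. The general language for recursive definitions of this kind is the modal $\mu$-calculus \cite{Koz83}, which expresses all bisimulation-invariant properties of monadic second-order logic \cite{JW96}. Not all of it can be admitted, as a form of Mirimanoff's paradox \cite{Mir17} shows.

\begin{example}\label{ex:paradox}
The formula $\gamma=\mu x.K_Ax$ holds at a world if no infinite $R_A$-path starts there. Suppose $O_A\gamma$ holds at $w$. All successors of $w$ satisfy $\gamma$, so $w$ does too. But then $w$ is its own successor, and $\gamma$ fails at $w$. Hence no structure at all satisfies $O_A\gamma$.
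\end{example}

The question of this paper is therefore: \emph{which fixpoint operators can be joined with only knowing?} To make it precise, we call a structure \emph{canonical} if it realizes every finite system of equations that prescribes the agents' alternatives by formulas and by reference to the worlds being described. We consider fragments of the $\mu$-calculus that are closed under subformulas. Only knowing may be nested with their operators at will, except that no fixpoint variable is bound across it.

Our answer is a condition we call \emph{tameness}. Roughly, a formula is tame if it is unaffected when an agent gains alternatives that merely repeat what is already found in a fixed, self-contained part of the structure. We prove the following.
\begin{itemize}
\item A fragment can be joined with only knowing in a canonical structure if and only if all its formulas are tame (Theorem~\ref{thm:main}). The tame formulas form the largest such fragment (Corollary~\ref{cor:largest}).
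\item Tameness is decidable, and \textsc{ExpTime}-complete (Proposition~\ref{prop:complexity}).
\item All canonical structures for a fragment have the same logic, and that logic is decidable (Theorem~\ref{thm:unique}).
\end{itemize}
One might expect the admissible operators to be those that have an ordinal modal depth. This turns out to be false (Proposition~\ref{prop:depth}), so our construction cannot proceed by ordinal approximation. It builds the structure out of finite descriptions instead.

Section~\ref{sec:defs} defines canonical structures and tame formulas, and Section~\ref{sec:props} establishes the basic properties of the latter. The construction is carried out in Section~\ref{sec:construction}. In Section~\ref{sec:logic} we prove the converse and study the resulting logic. Section~\ref{sec:intro} treats introspective agents. We discuss earlier work in Section~\ref{sec:related} and conclude in Section~\ref{sec:conclusion}.

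\section{Canonical Structures and Tame Formulas}\label{sec:defs}

We fix a countably infinite set $\Sigma$ of atoms and a finite non-empty set of agents. A \emph{structure} is a tuple $\K=(W,(R_A)_A,V)$ with $R_A\subseteq W^2$ and $V(w)\subseteq\Sigma$. The pairs in $R_A$ are \emph{$A$-edges}, and $R_A(w)$ is the set of \emph{$A$-successors} of $w$. We write $\sem{\phi}$ for the set of worlds where $\phi$ holds. The $\mu$-calculus is given by
\[
\phi ::= \top\mid\bot\mid p\mid\neg p\mid x\mid\phi\wedge\phi\mid\phi\vee\phi\mid K_A\phi\mid\hK_A\phi\mid\mu x.\phi\mid\nu x.\phi ,
\]
where $\hK_A$ is the dual of $K_A$. Formulas have no free variables unless we say otherwise, and $\neg\phi$ denotes the dual of $\phi$. For instance, $C_G\phi$ is $\nu x.\bigwedge_{A\in G}K_A(\phi\wedge x)$.

A set of formulas is \emph{closed} if it is closed under negation, under taking the arguments of Boolean and modal operators, and under unfolding $\mu x.\phi$ to $\phi[\mu x.\phi/x]$, and likewise for $\nu$. The closure $\cl(\phi)$ of a formula is finite. For a finite closed $\Delta$, a \emph{$\Delta$-type} is a subset of $\Delta$ that contains exactly one of $\xi$ and $\neg\xi$ for each $\xi\in\Delta$. The $\Delta$-type of a world consists of the members of $\Delta$ true there.

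We use three standard facts, which hold for any finite number of relations \cite{SE89,EJ91,EJ99,BW18}.
\begin{itemize}
\item[(F1)] Bisimilar worlds satisfy the same formulas.
\item[(F2)] Truth is characterized by the evaluation game on positions $(w,\xi)$. Verifier moves at $\vee$ and $\hK_A$, and Refuter at $\wedge$ and $K_A$. The winner of an infinite play depends only on a tail of its sequence of formulas. Verifier has a single positional strategy that wins from all true positions, and she cannot win from false ones.
\item[(F3)] Every satisfiable formula has a finite model, and satisfiability is decidable in time exponential in the size of the closure.
\end{itemize}

As in \cite{CPB23}, we split $O_A\theta$ into $K_A\theta\wedge M_A\theta$. The formula $M_A\theta$, read ``$A$ knows at most $\theta$'', holds at $w$ if $\sem{\theta}\subseteq R_A(w)$. A formula $\chi(p_1,\dots,p_n)$ of the $\mu$-calculus is regarded as an $n$-ary operator.

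\begin{definition}[Joining with only knowing]
For a set $L$ of $\mu$-calculus formulas, $L^O$ is the least set that contains $\top$ and the atoms, is closed under $\neg$, $\wedge$, $K_A$ and $M_A$, and contains $\chi(\theta_1,\dots,\theta_n)$ whenever $\chi(p_1,\dots,p_n)\in L$ and $\theta_1,\dots,\theta_n\in L^O$.
\end{definition}

A closed set that contains $M_A\theta$ must also contain $\theta$. If $L$ is closed, then so is $L^O$. We will often \emph{freeze} the $M$-formulas, that is, treat them as atoms whose values are supplied separately.

We now say what it means to have enough worlds.

\begin{definition}[Canonical structure]
A \emph{description} is a finite structure with finite valuations, together with a formula $\theta_A(n)$, called a \emph{parameter}, for each of its worlds $n$ and each agent $A$. Worlds $w_n$ of a structure $\U$ \emph{realize} the description if, for all $n$ and $A$,
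\[
V(w_n)=V(n)\qquad\text{and}\qquad R_A(w_n)=\{w_m\mid m\in R_A(n)\}\cup\sem{\theta_A(n)},
\]
with the parameters evaluated in $\U$. A structure is \emph{canonical} for $L^O$ if it realizes every description with parameters in $L^O$.
\end{definition}

This definition combines two familiar requirements. Descriptions without edges say that $O_A\theta$ is satisfiable for every $\theta$, independently for the different agents. Descriptions whose parameters are all $\bot$ say, by (F1) and (F3), that every satisfiable $M$-free formula is true somewhere in $\U$. Thus an agent who only knows $\top$ knows no $M$-free formula except the valid ones. Edges and parameters are needed together as soon as the operators interact. For example, a world with a loop for each agent in $G$ and parameter $\theta$ for an outsider $B$ makes it common knowledge, among consistent agents, that $B$ only knows $\theta$.

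The next definition is the central one. It involves neither $M_A$ nor canonical structures.

\begin{definition}[Tame formula]\label{def:tame}
A \emph{base} of a structure $\K$ is a set $Y$ of worlds that is closed under successors. Let $\Delta$ be a finite closed set. A new $A$-edge $(w,u)$ is \emph{redundant} for $\Delta$ over $Y$ if $w\notin Y$ and, for every $K_A\xi\in\Delta$,
\[
R_A(w)\cap Y\subseteq\sem{\xi}\quad\text{implies}\quad u\in\sem{\xi}.
\]
For a set $E$ of edges, $\K+E$ is the result of adding them to $\K$. The set $\Delta$ is \emph{tame} if, for all $\K$ and $Y$ and every set $E$ of redundant edges, each world has the same $\Delta$-type in $\K$ and in $\K+E$. A formula is \emph{tame} if its closure is.
\end{definition}

In words, $u$ is compatible with everything in $\Delta$ that $A$ would know if only the alternatives in the base were possible. Redundant edges may create cycles, and this is how tameness can fail.

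\begin{example}\label{ex:wild}
Let the base be a single world $y$ with no successors, and let $w$ have $y$ as its only $A$-successor. Both satisfy $\mu x.K_Ax$. An $A$-loop at $w$ is redundant and makes this formula false at $w$, so the formula is not tame.

Write $[A^*]\phi$ for $\nu z.(\phi\wedge K_Az)$ and $\langle A^*\rangle$ for its dual. The formula $\mu x.[A^*](p\vee\hK_Bx)$ is not tame either. Make $p$ true at $y$ and $w$, and add a world $u$ with $\neg p$ whose only edge is a $B$-edge to $w$. The formula holds at all three worlds. The $A$-edge $(w,u)$ is redundant and makes it false at $w$.
\end{example}

\section{Properties of Tame Formulas}\label{sec:props}

In this section we show that tameness covers the usual operators, is preserved by substitution, goes beyond ordinal depth, and is decidable. We end with the form of tameness that the construction needs.

A formula is \emph{continuous} \cite{Fon08,RV21} if, in each subformula $\mu x.\psi$, the variable $x$ is not in the scope of a $K_A$ or a $\nu$ within $\psi$, and dually for $\nu x.\psi$. This covers common knowledge, its relativized versions, and propositional dynamic logic. The following proof adapts the filtration argument of Rooduijn and Venema \cite{RV21}.

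\begin{proposition}\label{prop:continuous}
Every continuous formula is tame.
\end{proposition}
\begin{proof}
Let Verifier play her positional winning strategy for $\K$ in $\K+E$, from a position that is true in $\K$. All positions reached are true in $\K$. Indeed, if Refuter follows a new edge $(w,u)$ from $(w,K_A\xi)$, then $\xi$ holds throughout $R_A(w)\cap Y$, and hence at $u$.

A play that uses finitely many new edges ends in a play in $\K$ that follows her strategy, so she wins it. Any other play passes through $K$-formulas infinitely often. For a continuous formula, such a play eventually unfolds only greatest fixpoints \cite{RV21}, so she wins again. Thus true formulas stay true. This suffices, because closed sets are closed under negation.
\end{proof}

\begin{lemma}\label{lem:subst}
Finite unions of tame sets are tame. If $\chi(p_1,\dots,p_n)$ and $\theta_1,\dots,\theta_n$ are tame, then so is $\chi(\theta_1,\dots,\theta_n)$. Hence, if all formulas of $L$ are tame, so are all formulas of $L^O$ once their $M$-formulas are frozen.
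\end{lemma}
\begin{proof}
An edge that is redundant for a set is redundant for its closed subsets, which gives the first claim.

For the second, assume that each $p_i$ occurs in $\chi$. The closure of $\chi(\bar\theta)$ consists of the sets $\cl(\theta_i)$ and the formulas $\xi(\bar\theta)$ with $\xi\in\cl(\chi)$. Let $E$ be redundant for it. Adding $E$ changes no formula in $\cl(\theta_i)$. Reinterpret $p_i$ as $\sem{\theta_i}$. Then $E$ is redundant for $\cl(\chi)$, so it changes no $\xi(\bar\theta)$ either.

The last claim follows by induction, since $p\wedge q$ and $K_Ap$ are continuous.
\end{proof}

Two worlds are \emph{$\alpha$-bisimilar} if they have the same valuation and, for all $\beta<\alpha$ and all $A$, each $A$-successor of either is $\beta$-bisimilar to an $A$-successor of the other. A formula \emph{has ordinal depth} if, for some $\alpha$, it never distinguishes $\alpha$-bisimilar worlds. Every formula of infinitary modal logic has ordinal depth. A small change to the second formula of Example~\ref{ex:wild} gives a tame formula that does not.

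\begin{proposition}\label{prop:depth}
For $A\neq B$, the formula $\phi=\mu x.\langle A^*\rangle[A^*](p\vee\hK_Bx)$ is tame and does not have ordinal depth.
\end{proposition}
\begin{proof}
Write $\phi=\mu x.\psi(x)$ and let $E$ be redundant for $\cl(\phi)$. Let $Z$ and $Z'$ be the extensions of $\phi$ in $\K$ and $\K+E$. For a fresh atom $q$ interpreted as $Z$, the formula $\psi(q)$ is continuous and $E$ is redundant for its closure. So it suffices to show $Z=Z'$. Moreover $Z$ is still a fixpoint of $\psi$ in $\K+E$, whence $Z'\subseteq Z$.

For the converse we show that $\psi(Z')\subseteq Z'$ in $\K$. Let $\gamma=[A^*](p\vee\hK_B\phi)$. Both $K_A\gamma$ and $K_A\neg\langle A^*\rangle\gamma$ are in $\cl(\phi)$, and no world satisfies both their arguments. So the source of a redundant $A$-edge has an $A$-successor in the base.

Now let $w\in\psi(Z')$ in $\K$. Some $v$ that is $A$-reachable from $w$ satisfies $[A^*](p\vee\hK_BZ')$ in $\K$. If the source of a new $A$-edge is $A$-reachable from $v$, replace $v$ by an $A$-successor of that source in the base. Then the same worlds are $A$-reachable from $v$ in $\K$ and in $\K+E$. Thus $v$ witnesses that $w$ belongs to $\psi(Z')=Z'$ in $\K+E$. This proves tameness.

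Next fix $\alpha$. Take the ordinals up to $\alpha+1$ and a top element $\infty$, for which we stipulate $\infty<\infty$. The worlds are the pairs $(\beta,\gamma)$ with $\gamma<\beta$. The $A$-successors of $(\beta,\gamma)$ are the worlds with first component $\beta$, its $B$-successors are those with first component $\gamma$, and $p$ holds there iff $\gamma=0$. By induction, $\phi$ holds at all worlds whose first component is an ordinal. These worlds are closed under $\psi$, because $(\infty,\infty)$ falsifies $p$ and has no $B$-successor among them. So $\phi$ fails at $(\infty,0)$.

For $\delta\leq\alpha$, write $\beta\approx_\delta\beta'$ if $\beta=\beta'$ or both exceed $\delta$. If $\beta\approx_\delta\beta'$ and $\epsilon<\delta$, then each $\gamma<\beta$ has some $\gamma'<\beta'$ with $\gamma\approx_\epsilon\gamma'$: take $\gamma'=\gamma$ if $\beta=\beta'$ or $\gamma\leq\epsilon$, and $\gamma'=\epsilon+1$ otherwise. By induction on $\delta$, worlds that are componentwise $\approx_\delta$-related are $\delta$-bisimilar. So $(\alpha+1,0)$ and $(\infty,0)$ are $\alpha$-bisimilar, and they disagree on $\phi$.
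\end{proof}

\begin{proposition}\label{prop:complexity}
If a finite closed set is not tame, then some finite structure witnesses this. Tameness of a formula is decidable in exponential time, and is \textsc{ExpTime}-complete if there are at least two agents.
\end{proposition}
\begin{proof}
Use a fresh atom $y$ for the base, and for each $A$ a second relation $E_A$ with box $[E_A]$. Obtain $\chi^+$ from $\chi$ by replacing each $K_A\zeta$ by $K_A\zeta\wedge[E_A]\zeta$, and dually. A counterexample to the tameness of $\Delta$ is a world that satisfies $\bigvee_{\chi\in\Delta}(\chi\wedge\neg\chi^+)$ and from which all reachable worlds satisfy
\[
\bigwedge_A\bigl(y\to K_Ay\wedge[E_A]\bot\bigr)\ \wedge\bigwedge_{K_A\xi\in\Delta}\bigl(K_A(y\to\xi)\to[E_A]\xi\bigr).
\]
This is expressed by a formula whose closure has polynomial size. So (F3) gives the first claim and the upper bound.

Satisfiability is \textsc{ExpTime}-hard for formulas $\alpha$ built with $K_A$ and $C_{\{A\}}$ for a single agent $A$ \cite{HM92}. Put $\chi=\mu x.(\neg\alpha\vee K_Bx)$ with $B\neq A$. If $\alpha$ is unsatisfiable, each member of $\cl(\chi)$ outside the tame set $\cl(\alpha)$ is valid or unsatisfiable, so $\chi$ is tame. Otherwise let $\alpha$ hold at $v$ in a structure without $B$-edges, and take this structure as the base. Add a copy $w$ of $v$, with a $B$-edge to $v$. Then $\chi$ holds at $w$, while a $B$-loop at $w$ is redundant and falsifies it. So $\chi$ is not tame.
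\end{proof}

Definition~\ref{def:tame} has two layers, the base and the rest. We will need infinitely many.

\begin{lemma}\label{lem:layers}
Let $\Delta$ be tame, and let the worlds of $\K$ have ranks in $\mathbb{N}$ that no edge increases. Let $E$ be a set of edges with the following property: if $(w,u)$ is an $A$-edge in $E$, $K_A\xi\in\Delta$, and $\xi$ holds at all $A$-successors of $w$ of smaller rank than $w$, then $\xi$ holds at $u$. Then $\K$ and $\K+E$ have the same $\Delta$-types at every world.
\end{lemma}
\begin{proof}
Suppose first that the ranks are bounded. Add the edges of $E$ in stages, according to the rank $i$ of their source, from the highest rank downwards. At stage $i$ the worlds of rank below $i$ still form a base, and the types are still those of $\K$. So the edges of this stage are redundant over that base, and the types are preserved.

In general, split the $A$-edges of $\K$ into those that lower the rank, $D_A$, and the others, $S_A$. A counterexample yields a model of the following statement about the relations $D_A$, $S_A$ and $E_A$. Some member of $\Delta$ changes its value when $E$ is added, and at every reachable world:
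\begin{itemize}
\item $[D_A]\xi\to[E_A]\xi$ holds for all $K_A\xi\in\Delta$, with $\xi$ evaluated over $D$ and $S$;
\item $\mu x.\nu z.\bigwedge_A([D_A]x\wedge[S_A]z)$ holds, that is, no path of $D$- and $S$-edges contains infinitely many $D$-edges.
\end{itemize}
By (F3) this statement has a finite model, in which we may assume all worlds are reachable. Rank each of its worlds by the largest number of $D$-edges on a path of $D$- and $S$-edges starting there. These ranks are bounded and $D$-edges lower them, so we have a counterexample to the first case.
\end{proof}

\section{Construction of a Canonical Structure}\label{sec:construction}

Throughout this section, $L$ is a set of tame formulas. We would like to take the worlds of all descriptions as the worlds of our structure. This is circular, since the successors of a world depend on where its parameters hold. We break the circle by first recording only the \emph{types} of these successors.

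Enumerate $L^O$ so that each formula comes after the arguments of its $M$-subformulas, and let $\Delta_k$ be the closure of the first $k$ formulas. Then $\Delta_0=\emptyset$, and $M_A\theta\in\Delta_{k+1}$ implies $\theta\in\Delta_k$. The $M$-formulas stay frozen until the proof of Proposition~\ref{prop:exist}. By Lemma~\ref{lem:subst}, each $\Delta_k$ is tame.

\begin{definition}[Exits]
Let $\Delta$ be finite and closed. A \emph{structure with exits} is a structure together with a set $X_A(w)$ of $\Delta$-types for each $w$ and $A$. Truth is defined by the evaluation game with one additional move. At $(w,K_A\xi)$ or $(w,\hK_A\xi)$, the player to move may choose some $t\in X_A(w)$. The play then ends, and Verifier wins iff $\xi\in t$.
\end{definition}

This is ordinary truth of a modified formula. Introduce atoms $e_{A,t}$ saying that $t\in X_A(w)$. Conjoin each occurrence of $K_A\zeta$ with $\neg e_{A,t}$ for every $t$ that omits the member of $\Delta$ for which $\zeta$ stands, and treat $\hK_A$ dually. In particular, (F1)--(F3) remain available.

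\begin{lemma}\label{lem:cut}
No $\Delta$-type changes if we perform any number of the following operations simultaneously:
\begin{enumerate}
\item add to $X_A(w)$ a type that contains every $\xi$ such that $K_A\xi\in\Delta$ is true at $w$;
\item \emph{cut} an $A$-edge $(w,u)$, that is, delete it and add the type of $u$ to $X_A(w)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Verifier follows her old winning strategy. When it prescribes a deleted edge, she takes the corresponding exit and wins. Refuter loses at once if he takes a new exit. All other plays are plays of the old game. So true formulas stay true, and $\Delta$ is closed under negation.
\end{proof}

We now define, by recursion on $k$, the set $T_k$ of those $\Delta_k$-types that are going to occur. We start with $T_0=\{\emptyset\}$ and maintain the following invariant for $i\geq1$:
\begin{itemize}
\item[(A)] restriction to $\Delta_{i-1}$ maps $T_i$ onto $T_{i-1}$.
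\end{itemize}

\begin{definition}[Diagram]
A \emph{diagram of level $i$} is a structure with exits from $T_i$. In it, for $\theta\in\Delta_i$,
\begin{equation}\label{eq:M}
M_A\theta\text{ is true at }w\quad\text{iff}\quad X_A(w)\text{ contains every }t\in T_i\text{ with }\theta\in t.
\end{equation}
We write $\tp_i(w)$ for the $\Delta_i$-type of $w$. The \emph{completion} $\widehat\G$ of the diagram $\G$ is obtained by discarding the exits and adding an $A$-edge from $w$ to each $u$ with $\tp_i(u)\in X_A(w)$. The $M$-formulas keep their values.
\end{definition}

To \emph{raise} a diagram from level $i$ to level $j\geq i$, replace each exit by all its extensions in $T_j$. By (A), this changes neither the values given by \eqref{eq:M} nor the $\Delta_i$-types. So $\tp_j(w)$ makes sense for every $j$ for which $T_j$ is defined, by raising if $j\geq i$ and by restricting if $j\leq i$.

A diagram is \emph{finite} if it has finitely many worlds and finite valuations. For $m\leq\omega$, let $\D_m$ be the disjoint union of the finite diagrams of all finite levels $i\leq m$, one from each isomorphism class. The \emph{level} of a world is that of its diagram. The completion $\widehat\D_m$ adds $A$-edges from each $w$ of level $i$ to all $u$ in $\D_m$ with $\tp_i(u)\in X_A(w)$. The recursion step is
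\[
T_{k+1}=\text{the set of }\Delta_{k+1}\text{-types of the worlds of }\widehat\D_k .
\]
We maintain a second invariant for $i\geq1$:
\begin{itemize}
\item[(B)] the $\Delta_i$-type of each world $w$ in $\widehat\D_{i-1}$ is $\tp_i(w)$.
\end{itemize}
In particular, $T_i$ consists of the types $\tp_i(w)$ of the worlds of level below $i$. Lemmas~\ref{lem:closure}, \ref{lem:full} and~\ref{lem:truth} assume (A) and (B) up to the highest level that they involve. We close the induction afterwards.

\begin{lemma}\label{lem:closure}
If $w$ is a world of a finite diagram, then $\tp_i(w)\in T_i$.
\end{lemma}
\begin{proof}
By raising and by (A), it suffices to treat a finite diagram $\G$ of level $i\geq1$. For each $t\in T_i$, choose a world $u_t$ of level below $i$ with $\tp_i(u_t)=t$. Form a finite diagram $\G'$ of level $i-1$ from $\G$ and disjoint copies of the diagrams of the $u_t$, raised to that level. A world $w$ of $\G$ keeps its edges and gets an $A$-edge to $u_t$ for each $t\in X_A(w)$. Its $A$-exits in $\G'$ are those $s\in T_{i-1}$ all of whose extensions in $T_i$ lie in $X_A(w)$.

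The $M$-formulas in $\Delta_i$ have their arguments in $\Delta_{i-1}$, so they have the same values in $\G$ and $\G'$. If we raise $\G'$ to level $i$ and cut the edges from $\G$ to the $u_t$, we recover $\G$. So $\tp_i(w)$ is the same in $\G$ and $\G'$, and it belongs to $T_i$ by (B).
\end{proof}

It follows that $\widehat\D_k$ is also the completion of $\D_k$ raised to level $k$.

The first obstacle is that worlds of low level have successors of arbitrarily high level. We must show that adding higher levels does not disturb them. For this we use the global modalities $\forall\zeta$ and $\exists\zeta$, which say that $\zeta$ holds at all worlds and at some world, and a folklore normal form.

\begin{lemma}\label{lem:global}
Every formula of the $\mu$-calculus with global modalities is effectively equivalent to one in which no variable is bound across a global modality.
\end{lemma}
\begin{proof}
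We use induction on formulas, allowing free variables. By duality, the only case to consider is $\mu x.\psi$ with $\psi$ already in the required form. Write $\psi=\psi_0(x,G_1(x),\dots,G_r(x))$, where the $G_j$ are the outermost global subformulas. Put
\[
\zeta_0=\bot,\qquad \zeta_{i+1}=\mu x.\psi_0\bigl(x,G_1(\zeta_i),\dots,G_r(\zeta_i)\bigr).
\]
These formulas have the required form. By monotonicity, their extensions increase and are contained in that of $\mu x.\psi$. Each $G_j(\zeta_i)$ is true everywhere or nowhere. So for some $i\leq r$, all $G_j$ have the same value at $\zeta_i$ and $\zeta_{i+1}$. Then $\zeta_{i+1}$ is a fixpoint of $\psi$, and hence $\zeta_{r+1}$ is equivalent to $\mu x.\psi$.
\end{proof}

Call a diagram of level $k$ \emph{full} if it contains $\D_k$, raised to level $k$, as a part closed under successors.

\begin{lemma}\label{lem:full}
For each $\chi\in\Delta_{k+1}$ we can compute from $T_k$ a $\mu$-calculus formula $\chi^*$, over the atoms in $\Delta_{k+1}$ and the $e_{A,t}$ with $t\in T_k$, with the following property. For every full diagram $\G$ of level $k$, the formula $\chi$ holds at $w$ in $\widehat\G$ iff $\chi^*$ holds at $w$ in $\G$.
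\end{lemma}
\begin{proof}
By \eqref{eq:M}, each $M$-formula in $\Delta_{k+1}$ is a conjunction of atoms $e_{A,t}$. So for each $t\in T_k$ there is a formula $\tau_t$ that expresses $\tp_k(w)=t$ in all diagrams of level $k$. Translate $\chi$ by expanding its $M$-formulas and replacing each $K_A\zeta$ by
\[
K_A\zeta\wedge\bigwedge_{t\in T_k}\bigl(\neg e_{A,t}\vee\forall(\neg\tau_t\vee\zeta)\bigr),
\]
and dually for $\hK_A$. The translation holds in $\G$ exactly where $\chi$ holds in $\widehat\G$.

Apply Lemma~\ref{lem:global}. An innermost global subformula $\forall\zeta$ now has no free variables. Since $\G$ contains every finite diagram of level $k$, (F3) shows that $\forall\zeta$ is true in $\G$ iff $\zeta$ is valid. We can therefore replace it by $\top$ or $\bot$, effectively and independently of $\G$. The same goes for $\exists\zeta$. Repeating this step removes all global modalities.
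\end{proof}

The second obstacle is that completion creates cycles, which could change the values of fixpoints. This is the only place in the construction where tameness is needed.

\begin{lemma}\label{lem:truth}
Let $m\leq\omega$, and let $j\leq m$ be finite. The $\Delta_j$-type of each world $w$ in $\widehat\D_m$ is $\tp_j(w)$.
\end{lemma}
\begin{proof}
Write $\Pp=\widehat\D_m$. We use induction on $j$, the case $j=0$ being trivial. Let $j\geq1$. Call the worlds of level below $j$ \emph{old} and the others \emph{new}.

\emph{Old worlds.} We present $\Pp$ as the completion of a full diagram $\G$ of level $j-1$ with the same worlds. On the old worlds, $\G$ is $\D_{j-1}$ raised to level $j-1$. A new world $w$ of level $i$ keeps all its edges from $\Pp$. Its $A$-exits in $\G$ are those $s\in T_{j-1}$ all of whose extensions in $T_i$ lie in $X_A(w)$. Rule \eqref{eq:M} gives the $M$-formulas of $\Delta_j$ the same values in $\G$ as in $\Pp$.

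By Lemma~\ref{lem:closure}, for all $w$ and $A$, the $A$-successors of $w$ in $\Pp$ are its $A$-successors in $\G$ together with all $u$ such that $\tp_{j-1}(u)$ is an $A$-exit of $w$ in $\G$. By the induction hypothesis, $\tp_{j-1}(u)$ is the $\Delta_{j-1}$-type of $u$ in $\Pp$, and every member of $T_{j-1}$ occurs in this way. So $\G$ arises from $\Pp$ by the operations of Lemma~\ref{lem:cut}. Hence the $\Delta_{j-1}$-types in $\G$ are the original ones, and $\widehat\G=\Pp$.

For an old world $w$ and $\chi\in\Delta_j$, the formula $\chi^*$ has the same value at $w$ in $\G$ and in $\D_{j-1}$ raised to level $j-1$, by (F1). Both diagrams are full. By Lemma~\ref{lem:full}, $w$ has the same $\Delta_j$-type in $\Pp$ as in $\widehat\D_{j-1}$. By (B), that type is $\tp_j(w)$.

\emph{New worlds.} Build a structure $\Q$ from the new worlds, with the edges of their diagrams, and a disjoint copy of all of $\Pp$. Each world keeps the values of its atoms and $M$-formulas. Consider an edge $(w,u)$ that the completion adds at a new world $w$.
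\begin{itemize}
\item If $u$ is old, give $\Q$ an edge from $w$ to the copy of $u$.
\item If $u$ is new and of lower level than $w$, give $\Q$ the edge $(w,u)$.
\item Otherwise, put $(w,u)$ into a set $E$.
\end{itemize}
Rank the copy of $\Pp$ by $0$ and each new world by its level. No edge of $\Q$ increases the rank.

We claim that each new world $w$ has $\Delta_j$-type $\tp_j(w)$ in $\Q$, and use induction on its level $i$. Cut the edges that leave the diagram of $w$. By the result for old worlds and the induction hypothesis, the resulting $A$-exits at a world $v$ of this diagram are
\[
\{\tp_j(u)\mid u\text{ has level below }i\text{ and }\tp_i(u)\in X_A(v)\}.
\]
By (B), this set equals $\{t\cap\Delta_j\mid t\in X_A(v)\}$. We have recovered the original diagram with its exits restricted to $\Delta_j$, which proves the claim.

If $(w,u)$ is an $A$-edge in $E$ and $w$ has level $i$, then $\tp_i(u)\in X_A(w)$. By what we have just shown, $u$ has the same $\Delta_j$-type in $\Q$ as some $A$-successor of $w$ of smaller rank. So Lemma~\ref{lem:layers} applies, and each new $w$ has type $\tp_j(w)$ in $\Q+E$ as well.

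Finally, in $\Q+E$ cut the edges from new worlds into the copy of $\Pp$, and in $\Pp$ cut the edges from new to old worlds. On the new worlds, the two resulting structures with exits are identical. By Lemma~\ref{lem:cut}, each new $w$ has type $\tp_j(w)$ in $\Pp$.
\end{proof}

We can now close the induction. Suppose (A) and (B) hold up to $k$. By Lemmas~\ref{lem:closure} and~\ref{lem:truth} and by (B), the $\Delta_k$-types in $\widehat\D_k$ are given by $\tp_k$ and form exactly the set $T_k$. This gives (A) for $k+1$. Now cut, with respect to $\Delta_{k+1}$, the edges that the completion adds. The result is $\D_k$ raised to level $k+1$, and this gives (B) for $k+1$. So all $T_k$ are defined, and the lemmas hold at all levels.

\begin{proposition}\label{prop:exist}
The countable structure $\U=\widehat\D_\omega$ realizes every description whose parameters are Boolean combinations of formulas in $\bigcup_k\Delta_k$. In particular, it is canonical for $L^O$.
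\end{proposition}
\begin{proof}
We first unfreeze the $M$-formulas. Given $w$ and $M_A\theta$, choose $k$ at least the level of $w$ with $\theta\in\Delta_k$, and raise the exits of $w$ to level $k$. Then $R_A(w)$ consists of finitely many worlds together with all $u$ such that $\tp_k(u)\in X_A(w)$. By Lemma~\ref{lem:truth}, $\sem{\theta}=\{u\mid\theta\in\tp_k(u)\}$.

Each type in $T_k$ occurs at infinitely many worlds, since a finite diagram is a disjoint summand of infinitely many others. Hence $\sem{\theta}\subseteq R_A(w)$ iff $X_A(w)$ contains every $t\in T_k$ with $\theta\in t$. This is rule \eqref{eq:M}. By induction on the nesting of $M$, the frozen values agree with the real semantics.

Given a description, choose $k$ so that its parameters are Boolean combinations of formulas in $\Delta_k$. Turn it into a diagram of level $k$ by letting $X_A(n)$ consist of the types in $T_k$ that satisfy $\theta_A(n)$. The copy of this diagram in $\U$ realizes the description.
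\end{proof}

\section{The Logic of Only Knowing and Tame Operators}\label{sec:logic}

We now show that every failure of tameness leads to a paradox, as in Example~\ref{ex:paradox}. The starting point is that the types in a realization can be read off from the description.

\begin{lemma}\label{lem:realize}
Let $\Delta$ be finite and closed, and let worlds $w_n$ of $\U$ realize a description. Give each $n$ the values that the $M$-formulas have at $w_n$, and let $X_A(n)$ be the set of $\Delta$-types of the worlds in $\sem{\theta_A(n)}$. Then $n$ has the same $\Delta$-type in this structure with exits as $w_n$ has in $\U$.
\end{lemma}
\begin{proof}
Freeze the $M$-formulas and add the worlds $n$ to $\U$, with $A$-successors $R_A(n)\cup\sem{\theta_A(n)}$. Then $n$ is bisimilar to $w_n$. Cut the edges from the added worlds into $\U$.
\end{proof}

\begin{proposition}\label{prop:necessary}
Let $\Delta$ be a finite closed set of $\mu$-calculus formulas. If some structure $\U$ realizes all descriptions whose parameters are $\bot$ or conjunctions of members of $\Delta$, then $\Delta$ is tame.
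\end{proposition}
\begin{proof}
Otherwise, Proposition~\ref{prop:complexity} gives a finite counterexample $\K$, $Y$, $E$. We may assume that its valuations are finite. If $E$ has no $A$-edge from $n$, put $\theta_A(n)=\bot$. If it has one, let $\theta_A(n)$ be the conjunction of all $\xi$ such that $K_A\xi\in\Delta$ and $\xi$ holds throughout $R_A(n)\cap Y$.

The worlds of $Y$ have the same types in $\K$ and $\K+E$. So if $K_A\xi\in\Delta$ is true at $n$ in either structure, then $\theta_A(n)$ implies $\xi$. Lemma~\ref{lem:realize} and the first operation of Lemma~\ref{lem:cut} therefore yield the following, for $\K'=\K$ and for $\K'=\K+E$:
\begin{itemize}
\item[$(\dagger)$] if worlds $w_n$ realize $\K'$ with these parameters, then $w_n$ has the $\Delta$-type that $n$ has in $\K'$.
\end{itemize}
Choose worlds $w_n$ that realize $\K$ with these parameters. Let $(n,m)$ be an $A$-edge in $E$. By redundancy, $m$ satisfies $\theta_A(n)$ in $\K$. By $(\dagger)$, $w_m$ satisfies $\theta_A(n)$ in $\U$, so it is already an $A$-successor of $w_n$. Hence the same worlds also realize $\K+E$. Applying $(\dagger)$ to both structures shows that each $n$ has the same type in $\K$ and $\K+E$, a contradiction.
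\end{proof}

Propositions~\ref{prop:exist} and~\ref{prop:necessary} together give our main result.

\begin{theorem}\label{thm:main}
Let $L$ be a closed set of $\mu$-calculus formulas. Then $L^O$ has a canonical structure if and only if every formula in $L$ is tame.
\end{theorem}

\begin{corollary}\label{cor:largest}
The set $\Tame$ of all tame formulas is closed. It is the largest closed set $L$ for which $L^O$ has a canonical structure, and one countable structure is canonical for all these languages.
\end{corollary}
\begin{proof}
Apply Proposition~\ref{prop:exist} to $\Tame$. If $\chi$ is tame and $\xi\in\cl(\chi)$, then $\cl(\xi)\subseteq\bigcup_k\Delta_k$. So $\xi$ is tame by Proposition~\ref{prop:necessary}. The remaining claims follow from Theorem~\ref{thm:main}.
\end{proof}

The construction involved choices, and canonical structures need not be countable. Nevertheless, their logic is uniquely determined.

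\begin{theorem}\label{thm:unique}
Let $L$ be a closed set of tame formulas. The same formulas of $L^O$ are satisfiable in all canonical structures for $L^O$, and it is decidable whether a given formula of $L^O$ is among them.
\end{theorem}
\begin{proof}
Let $\U'$ be canonical, and note that each $\Delta_k$ is contained in $L^O$. We show by induction on $k$ that the $\Delta_k$-types occurring in $\U'$ are those in $T_k$, and that each occurs infinitely often. For $k=0$, this holds because all finite valuations occur.

Assume the claim for $k$. Turn $\U'$ into a diagram of level $k$ by keeping all its edges and letting $t\in X_A(w)$ iff all worlds of type $t$ are $A$-successors of $w$. Rule \eqref{eq:M} gives the real values to the $M$-formulas of $\Delta_{k+1}$. By Lemma~\ref{lem:cut}, $\tp_k$ gives the real $\Delta_k$-types. Let $\G$ be the disjoint union of this diagram and $\D_k$ raised to level $k$. It is full.

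Each finite diagram in $\D_k$, once raised, yields a description with $\theta_A(n)=\bigvee_{t\in X_A(n)}\bigwedge t$. Choose a realization in $\U'$ for each. Let $f$ map $n$ to $w_n$ and be the identity on $\U'$. Since each type occurs infinitely often, $f$ preserves the $M$-formulas of $\Delta_{k+1}$, as in the proof of Proposition~\ref{prop:exist}. By Lemma~\ref{lem:realize}, it preserves $\Delta_k$-types. It therefore maps the $A$-successors of each world $v$ in $\widehat\G$ onto the $A$-successors of $f(v)$. So $f$ is a bisimulation from $\widehat\G$ onto $\U'$, and the two structures have the same $\Delta_{k+1}$-types.

By Lemma~\ref{lem:full} and (F3), a type $t$ occurs in the completion of a full diagram iff $\bigwedge_{\chi\in t}\chi^*$ is satisfiable, and then it occurs at a world $n$ of $\D_k$. So the types occurring in $\U'$ are those in $T_{k+1}$. Changing the valuation of $n$ on atoms outside $\Delta_{k+1}$ does not change its type, and this gives infinitely many worlds $f(n)$ of that type. The induction is complete.

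The last paragraph also shows how to compute $T_{k+1}$ from $T_k$. To decide a formula $\theta$, start the enumeration with the arguments of its $M$-subformulas, innermost first, followed by $\theta$. Then compute $T_k$ for the first $k$ with $\theta\in\Delta_k$.
\end{proof}

Write $\phi\models\psi$ if $\psi$ holds at all worlds of a canonical structure where $\phi$ holds. The two properties of only knowing singled out in \cite{CPB23} now hold throughout $\Tame^O$. We have $O_A\phi\not\models\bot$, and $\phi\not\models\psi$ implies $O_A\phi\models\neg K_A\psi$. Both are immediate from the definitions. Moreover, an $M$-free formula is valid in this logic iff it is valid in ordinary Kripke semantics.

\section{Introspection}\label{sec:intro}

So far the agents have not been introspective. As observed in \cite{CPB23}, negative introspection clashes with an operator $O_A$ that ranges over worlds which differ in $A$'s own beliefs. The usual remedy \cite{Lev90,HL01} is to let $A$'s alternatives describe everything except $A$'s own state. Our results hold in this setting too. We assume at least two agents and reserve an atom $s_A$ for each, which is never substituted for.

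\begin{definition}[Belief structure]
In a \emph{belief structure}, each world satisfies exactly one atom $s_A$ and is said to have \emph{sort} $A$. A world of sort $A$ has no $A$-successors. For each $B\neq A$, it has at least one $B$-successor, and all its $B$-successors have sort $B$.
\end{definition}

A \emph{state} of $A$ is a non-empty set of the form $R_A(w)$. Given a valuation and a state for each agent, $A$ considers possible those tuples that combine her own state with the valuation and the other agents' states at one of the worlds in her state. This relation is serial, transitive and Euclidean. For two agents, belief structures are the belief models of Brandenburger and Keisler \cite{BK06}, equipped with valuations. Only knowing $\theta$, which they call assuming $\theta$, is expressed by $K_A\theta\wedge M_A(s_A\wedge\theta)$.

A description \emph{respects sorts} if each of its worlds has one sort, each $A$-edge leads from another sort to sort $A$, and $\theta_A(n)$ is $\bot$ when $n$ has sort $A$ and has the form $s_A\wedge\theta$ otherwise. A belief structure is \emph{canonical} if it realizes every such description in which each world $n$, for each agent $A$ other than its sort, has an $A$-successor or has $\sem{\theta_A(n)}\neq\emptyset$. A formula is \emph{tame over belief structures} if it satisfies Definition~\ref{def:tame} whenever $\K$ and $\K+E$ are belief structures.

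\begin{theorem}\label{thm:belief}
Theorems~\ref{thm:main} and~\ref{thm:unique} and Corollary~\ref{cor:largest} hold for canonical belief structures and tameness over belief structures. This form of tameness is decidable in exponential time.
\end{theorem}
\begin{proof}
We make three changes to the proofs.
\begin{enumerate}
\item Each $\Delta_k$ also contains the literals $s_A$ and $\neg s_A$, and $T_0$ consists of the types that name exactly one sort. Diagrams must satisfy the definition of a belief structure, with an exit counting as a successor of the sort it names.
\item In Proposition~\ref{prop:complexity} and Lemmas~\ref{lem:layers} and~\ref{lem:full}, each formula to which (F3) is applied receives one more conjunct. It states that these local conditions hold at all reachable worlds, for the diagram or for both $\K$ and $\K+E$. Accordingly, validity and satisfiability in Lemma~\ref{lem:full} and Theorem~\ref{thm:unique} refer to such diagrams.
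\item In Proposition~\ref{prop:necessary} and Theorem~\ref{thm:unique}, we conjoin $s_A$ to each parameter $\theta_A(n)$ for which $n$ is not of sort $A$.
\end{enumerate}
It remains to check that the structures we build satisfy the local conditions. Every edge or exit that we add has the right sort. No required set of successors becomes empty, for the following reasons. Cutting an edge leaves an exit. Completing $\D_m$ or a full diagram gives at least one edge for each exit, since all types in the relevant $T_i$ occur. The diagram $\G'$ of Lemma~\ref{lem:closure} and the structure $\Q$ of Lemma~\ref{lem:truth} have an edge for each original exit. The diagram $\G$ of Lemma~\ref{lem:truth} keeps all edges of the new worlds. The structures in Lemma~\ref{lem:layers} lie between $\K$ and $\K+E$. Finally, the descriptions in Proposition~\ref{prop:necessary} and Theorem~\ref{thm:unique} inherit the non-emptiness condition from the belief structures and diagrams that they come from.
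\end{proof}

Tame formulas are in particular tame over belief structures. So there is a belief structure in which every non-empty set of worlds of sort $A$ that is definable with continuous fixpoints and nested assumption is a state of $A$.

\section{Related Work}\label{sec:related}

Only knowing goes back to Levesque \cite{Lev90}. Multi-agent versions without fixpoint operators were developed by Halpern and Lakemeyer \cite{HL01} and by Belle and Lakemeyer \cite{BL15b}, and more recently by means of belief bases \cite{LLS23}. Halpern and Lakemeyer put a validity operator into the language. In Lemma~\ref{lem:full} the global modality acquires the same meaning.

Common knowledge was added by Aucher and Belle \cite{AB15}, whose only knowing is limited to a finite depth, and by Belle and Lakemeyer \cite{BL15a}. Van Hertum \cite{VH16} noticed that $O_A\neg Cp$ is unsatisfiable in the latter semantics. The work closest to ours is that of Cramer, Pollaci and Bogaerts \cite{CPB23}, who removed such defects. We have taken from them the aim of a single structure in which everything can be only known. Our notion of a canonical structure asks for more than their satisfiability property, since it includes circular descriptions. The necessity half of Theorem~\ref{thm:main} is relative to this stronger requirement, although Example~\ref{ex:paradox} needs only the weaker one. Their method rests on ordinal modal depth, and Proposition~\ref{prop:depth} exhibits an admissible operator that has none.

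In game theory, Brandenburger and Keisler \cite{BK06} proved that no belief model allows every non-empty first-order definable set to be assumed. This raises the question of which languages do have such complete models. Zvesper and Pacuit \cite{ZP10} showed that the basic modal language does. Theorem~\ref{thm:belief} gives complete models for much larger languages, which include the assumption operator itself. For canonical models, it settles the question for all closed fragments of the $\mu$-calculus.

Three further ideas come from elsewhere. Realizing descriptions is a finite version of Aczel's solution lemma \cite{Acz88}, with definable sets as parameters. Representing very large sets by finite names is the method of Church's set theory with a universal set \cite{Chu74}. Tameness is a relative of filtration, which Rooduijn and Venema \cite{RV21} established for the continuous $\mu$-calculus. Our redundant edges resemble the edges of a coarsest filtration. The difference is that they must be justified by successors in a base, and the proof of Proposition~\ref{prop:depth} relies on this.

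\section{Conclusion}\label{sec:conclusion}

We have determined which closed fragments of the modal $\mu$-calculus can be joined with only knowing in a canonical structure, for agents with and without introspection. They are exactly those whose formulas are tame, and this can be checked in exponential time. All of them fit into one countable structure, and each has a unique, decidable logic. Common knowledge lies well inside the boundary, which is not given by modal depth.

Several questions remain. We have not allowed recursion through $M_A$, nor sets of operators that are not closed under subformulas, and we have not treated truthful agents. We have also left open the exact complexity of the logic of Theorem~\ref{thm:unique} and the problem of axiomatizing it.

\begin{thebibliography}{99}
\small
\bibitem{Acz88} P.~Aczel. \emph{Non-Well-Founded Sets}. CSLI Lecture Notes 14, 1988.
\bibitem{AB15} G.~Aucher and V.~Belle. Multi-agent only knowing on planet Kripke. In \emph{IJCAI}, 2713--2719, 2015.
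\bibitem{BL15a} V.~Belle and G.~Lakemeyer. Only knowing meets common knowledge. In \emph{IJCAI}, 2755--2761, 2015.
\bibitem{BL15b} V.~Belle and G.~Lakemeyer. Semantical considerations on multiagent only knowing. \emph{Artif. Intell.} 223:1--26, 2015.
\bibitem{BW18} J.~Bradfield and I.~Walukiewicz. The mu-calculus and model checking. In \emph{Handbook of Model Checking}. Springer, 2018.
\bibitem{BK06} A.~Brandenburger and H.~J.~Keisler. An impossibility theorem on beliefs in games. \emph{Studia Logica} 84:211--240, 2006.
\bibitem{Chu74} A.~Church. Set theory with a universal set. In \emph{Proceedings of the Tarski Symposium}. AMS, 1974.
\bibitem{CPB23} M.~Cramer, S.~Pollaci and B.~Bogaerts. Mathematical foundations for joining only knowing and common knowledge. In \emph{KR}, 2023. Extended version: arXiv:2306.03267.
\bibitem{LLS23} T.~de~Lima, E.~Lorini and F.~Schwarzentruber. Base-based model checking for multi-agent only believing. arXiv:2307.14893, 2023.
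\bibitem{EJ91} E.~A.~Emerson and C.~S.~Jutla. Tree automata, mu-calculus and determinacy. In \emph{FOCS}, 1991.
\bibitem{EJ99} E.~A.~Emerson and C.~S.~Jutla. The complexity of tree automata and logics of programs. \emph{SIAM J. Comput.} 29:132--158, 1999.
\bibitem{Fon08} G.~Fontaine. Continuous fragment of the mu-calculus. In \emph{CSL}, 2008.
\bibitem{HL01} J.~Y.~Halpern and G.~Lakemeyer. Multi-agent only knowing. \emph{J. Log. Comput.} 11:41--70, 2001.
\bibitem{HM92} J.~Y.~Halpern and Y.~Moses. A guide to completeness and complexity for modal logics of knowledge and belief. \emph{Artif. Intell.} 54:319--379, 1992.
\bibitem{JW96} D.~Janin and I.~Walukiewicz. On the expressive completeness of the propositional mu-calculus with respect to monadic second order logic. In \emph{CONCUR}, 1996.
\bibitem{Koz83} D.~Kozen. Results on the propositional $\mu$-calculus. \emph{Theor. Comput. Sci.} 27:333--354, 1983.
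\bibitem{Lev90} H.~J.~Levesque. All I know: a study in autoepistemic logic. \emph{Artif. Intell.} 42:263--309, 1990.
\bibitem{Mir17} D.~Mirimanoff. Les antinomies de Russell et de Burali-Forti et le probl\`eme fondamental de la th\'eorie des ensembles. \emph{Enseign. Math.} 19:37--52, 1917.
\bibitem{RV21} J.~Rooduijn and Y.~Venema. Filtration and canonical completeness for continuous modal $\mu$-calculi. arXiv:2109.08321, 2021.
\bibitem{SE89} R.~S.~Streett and E.~A.~Emerson. An automata theoretic decision procedure for the propositional mu-calculus. \emph{Inf. Comput.} 81:249--264, 1989.
\bibitem{VH16} P.~Van~Hertum. \emph{New Language Constructs and Inferences for the Knowledge Base Paradigm}. PhD thesis, KU Leuven, 2016.
\bibitem{ZP10} J.~A.~Zvesper and E.~Pacuit. A note on assumption-completeness in modal logic. In \emph{LOFT 8}. Springer, 2010.
\end{thebibliography}

\end{document}
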